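\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathsf{H}}

\begin{document}

\title{A Simple Proof of the User Scaling Law for Opportunistic Downlink Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the user scaling law for opportunistic downlink interference alignment (ODIA), due to Yang, Shin, Jung, Suh, and Paulraj. The law states that $K$ cells, each serving $S$ out of $N$ users with $L$ antennas, achieve $KS$ degrees-of-freedom (DoF) if $N=\omega(\SNR^{\tau})$, where $\tau=(K-1)S-L+1$. The original proof rests on the distribution of the smallest eigenvalue of a Wishart matrix. We instead null $L-1$ interfering beams and run a knockout tournament among the users, with one round for each of the $\tau$ remaining beams. The only order statistic needed is the minimum of $m$ unit exponential variables, whose mean is $1/m$. The argument yields an explicit bound for finite $N$ and SNR, and it gives the DoF in mean as well as with high probability.
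\end{abstract}

\section{Introduction}

Interference limits the throughput of cellular networks at high signal-to-noise ratio (SNR). Interference alignment (IA) attains the optimal degrees-of-freedom (DoF) of the interference channel~\cite{CJ}, and it has been adapted to the cellular downlink~\cite{SHT}. When a cell contains many users, the base station (BS) can also reduce interference through its choice of whom to serve, as in random beamforming~\cite{SH}.

Opportunistic IA combines these two ideas. It was analyzed for the uplink in~\cite{JPS,YSJP} and for the downlink in, e.g.,~\cite{LCR,NZH,Kuchi}. For $K$ cells with $S$ streams per cell and $L$ antennas per user, these downlink schemes reach $KS$ DoF with a number of users $N$ that scales with exponent $KS-L$ in the SNR. Yang \emph{et al.}~\cite{ODIA,ODIA2} introduced opportunistic downlink IA (ODIA), which adds zero-forcing (ZF) precoding inside each cell. Their main result~\cite[Theorem 1]{ODIA} is that $N=\omega(\SNR^{\tau})$ then suffices,\footnote{We write $f=\omega(g)$ if $g/f\to0$ as $\SNR\to\infty$, with $K,M,L,S$ fixed.} where
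\begin{equation}\label{eq:tau}
\tau\triangleq (K-1)S-L+1 .
\end{equation}

The existing analyses go through the cumulative distribution function (CDF) of the scheduling metric. For the ODIA this metric is the smallest eigenvalue of a complex Wishart matrix. The proofs in~\cite{ODIA,ODIA2} import the expansion $c_0x^{\tau}+o(x^{\tau})$ of its CDF from~\cite[Lemma 1]{YSJP}, and then require a tail estimate for the $S$-th best of $N$ users. The analysis in~\cite{Kuchi} likewise uses the density of this eigenvalue. The work closest to ours in method is that of Lee, Choi, and Rao~\cite[Lemmas 2--4]{LCR}, who treat a different, normalized alignment measure. They test it with a vector that nulls $L-1$ interferers, bound its CDF through areas of spherical caps, and bound the mean for the best user by a beta integral.

In this paper, we borrow the nulling vector of~\cite{LCR} but never estimate the CDF of the metric. Nulling leaves $\tau$ independent interference terms, and we reduce them \emph{one at a time}. Keeping the best user out of every $m$ divides the mean of one term by $m$ and does not affect the means of the others. Hence $Sm^{\tau}$ users suffice to bring every term down to $1/m$, and taking $m\gg\SNR$ gives the scaling law. A single round of such grouping, applied to the whole metric, appears in~\cite[Appendix A]{ODIA}. Using one round per term is what removes the distributional calculation.

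Our contribution has two parts.
\begin{itemize}
\item We prove \cite[Theorem 1]{ODIA} for the unmodified scheme and all antenna configurations, using only the unitary invariance of Gaussian matrices, the mean of a minimum of exponential variables, and standard inequalities.
\item The same proof gives a non-asymptotic rate bound. It implies convergence in mean, a weaker sufficient condition on $N$, and the interference decaying rate of~\cite{ODIA}.
\end{itemize}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:odia} recalls the scheme. Section~\ref{sec:dof} contains the whole proof, followed by its consequences. Section~\ref{sec:conc} concludes.

\section{System and Channel Models}\label{sec:model}

The model is that of~\cite{ODIA}. Each of $K$ cells has one BS with $M$ antennas and $N$ users with $L$ antennas. Each BS has unit transmit power and sends one stream to each of $S\le\min\{M,N\}$ selected users. The matrix $\mathbf{H}_k^{[i,j]}\in\mathbb{C}^{L\times M}$ is the channel from BS $k$ to user $j$ of cell $i$, and it is known to that user. All channel entries are independent and identically distributed (i.i.d.) $\mathcal{CN}(0,1)$, and the noise at each receive antenna is $\mathcal{CN}(0,\SNR^{-1})$. As in~\cite{ODIA}, we take $L\le(K-1)S$, i.e., $\tau\ge1$; with more antennas a user can null all inter-cell interference.

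We write $\mathrm{Exp}(1)$ for the exponential distribution with unit mean, which is the law of $|z|^2$ for $z\sim\mathcal{CN}(0,1)$. Two elementary facts will be used.
\begin{itemize}
\item[(F1)] If $\mathbf{A}$ has i.i.d. $\mathcal{CN}(0,1)$ entries, and $\mathbf{Q}$ has orthonormal columns and is independent of $\mathbf{A}$, then $\mathbf{A}\mathbf{Q}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. This is unitary invariance, applied conditionally on $\mathbf{Q}$.
\item[(F2)] The minimum of $m$ i.i.d. $\mathrm{Exp}(1)$ variables has mean $1/m$, since it exceeds $x$ with probability $e^{-mx}$.
\end{itemize}

\section{The ODIA Scheme}\label{sec:odia}

\subsection{Overall Procedure}

The scheme of~\cite{ODIA} has four stages.

\subsubsection{Initialization}
BS $k$ draws a reference matrix $\mathbf{P}_k\in\mathbb{C}^{M\times S}$ with orthonormal columns, independently of the channels. We condition on these matrices throughout; none of our bounds depends on them.

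\subsubsection{Receive Beamforming \& Feedback}
User $j$ of cell $i$ stacks the blocks $(\mathbf{H}_k^{[i,j]}\mathbf{P}_k)^{\He}$, $k\ne i$, into a matrix $\mathbf{G}^{[i,j]}\in\mathbb{C}^{(K-1)S\times L}$. By (F1), these matrices have i.i.d. $\mathcal{CN}(0,1)$ entries, and they are independent across users. From $\mathbf{G}^{[i,j]}$ alone, the user computes a unit vector $\mathbf{u}^{[i,j]}$ that attains the scheduling metric
\begin{equation}\label{eq:eta}
\eta^{[i,j]}\triangleq\min_{\|\mathbf{u}\|=1}\big\|\mathbf{G}^{[i,j]}\mathbf{u}\big\|^2 ,
\end{equation}
i.e., the squared smallest singular value of $\mathbf{G}^{[i,j]}$. In terms of the effective channels $\mathbf{f}_k^{[i,j]}\triangleq(\mathbf{H}_k^{[i,j]}\mathbf{P}_k)^{\He}\mathbf{u}^{[i,j]}$, we have $\eta^{[i,j]}=\sum_{k\ne i}\|\mathbf{f}_k^{[i,j]}\|^2$. The user reports $\eta^{[i,j]}$ and $\mathbf{f}_i^{[i,j]}$ to BS $i$.

\subsubsection{User Scheduling}
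Each BS serves the $S$ users with the smallest metrics, which we relabel $1,\ldots,S$ in increasing order of the metric.

\subsubsection{Transmit Beamforming}
Let $\mathbf{F}_i=[\mathbf{f}_i^{[i,1]},\ldots,\mathbf{f}_i^{[i,S]}]^{\He}$, and let $\mathbf{v}^{[i,j]}$ be the $j$-th column of $\mathbf{F}_i^{-1}$ scaled to unit norm. BS $i$ sends stream $j$ along $\mathbf{P}_i\mathbf{v}^{[i,j]}$ with power $1/S$. No intra-cell interference remains, and the desired gain is
\[
\gamma^{[i,j]}\triangleq\big|{\mathbf{f}_i^{[i,j]}}^{\He}\mathbf{v}^{[i,j]}\big|^2 .
\]

\subsection{Achievable Sum-Rate and DoF}

The rate of a selected user is
\begin{equation}\label{eq:rate}
R^{[i,j]}=\log_2\left(1+\frac{\gamma^{[i,j]}}{S/\SNR+J^{[i,j]}}\right),\qquad
J^{[i,j]}\triangleq\sum_{k\ne i}\sum_{s=1}^{S}\big|{\mathbf{f}_k^{[i,j]}}^{\He}\mathbf{v}^{[k,s]}\big|^2 .
\end{equation}
Since the beams have unit norm, the Cauchy--Schwarz inequality gives
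\begin{equation}\label{eq:J}
0\le J^{[i,j]}\le S\eta^{[i,j]} .
\end{equation}
Let $R_\Sigma\triangleq\sum_{i=1}^K\sum_{j=1}^SR^{[i,j]}$. The scheme achieves $d$ DoF with high probability if $R_\Sigma/\log_2\SNR\to d$ in probability as $\SNR\to\infty$.

\section{DoF Achievability}\label{sec:dof}

In this section, we bound the interference, identify the desired gain, and deduce the scaling law. Throughout, let
\[
m\triangleq\big\lfloor (N/S)^{1/\tau}\big\rfloor\ge1 .
\]

\begin{lemma}[Interference level]\label{lem:int}
In every cell $i$, the selected users satisfy
\[
\E\bigg\{\frac1S\sum_{j=1}^S\eta^{[i,j]}\bigg\}\le\frac{\tau}{m}.
\]
\end{lemma}

\begin{IEEEproof}
Index the $N$ users of the cell by $n$, before relabeling. Choose a unit vector $\mathbf{w}_n\in\mathbb{C}^L$ that is annihilated by the first $L-1$ rows of $\mathbf{G}^{[i,n]}$ and depends only on those rows. It is independent of the other $\tau$ rows, so (\ref{eq:eta}) and (F1) give
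\begin{equation}\label{eq:null}
\eta^{[i,n]}\le\big\|\mathbf{G}^{[i,n]}\mathbf{w}_n\big\|^2=X_{n,1}+\cdots+X_{n,\tau},
\end{equation}
where the $X_{n,t}$ are i.i.d. $\mathrm{Exp}(1)$ over all $n$ and $t$.

Now enter the first $Sm^\tau\le N$ users in a tournament. In round $t=1,\ldots,\tau$, divide the remaining users, in index order, into groups of $m$, and keep from each group the user with the smallest $X_{n,t}$. Let $A_t$ be the average of $X_{n,1}+\cdots+X_{n,t}$ over the users kept in round $t$, and let $A_0=0$.

Condition on all $X_{n,t'}$ with $t'<t$. This fixes the groups of round $t$, and the $X_{n,t}$ are still i.i.d. $\mathrm{Exp}(1)$. Each member of a group is equally likely to win, so the first $t-1$ terms contribute $A_{t-1}$ to the conditional mean of $A_t$. The new term contributes $1/m$ by (F2). Hence
\[
\E\{A_t\}=\E\{A_{t-1}\}+\frac1m,\qquad\text{and so}\qquad \E\{A_\tau\}=\frac{\tau}{m}.
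\]
Exactly $S$ users survive the last round, and their average metric is at most $A_\tau$ by (\ref{eq:null}). The $S$ users chosen by the BS have an average metric that is no larger.
\end{IEEEproof}

The next lemma is the familiar law of the ZF gain (see, e.g.,~\cite{WSG,Jindal}). We prove it to confirm that scheduling does not alter it.

\begin{lemma}[Desired gain]\label{lem:gain}
For every $N$, the matrix $\mathbf{F}_i$ is almost surely invertible, and $\gamma^{[i,j]}\sim\mathrm{Exp}(1)$ for each selected user.
\end{lemma}

\begin{IEEEproof}
Condition on all the matrices $\mathbf{G}^{[i,n]}$. This fixes the selected users and their receive vectors, and it does not involve the home-cell channels. By (F1), $\mathbf{F}_i$ therefore has i.i.d. $\mathcal{CN}(0,1)$ entries, and it is almost surely invertible. The unit vector $\mathbf{v}^{[i,j]}$ is annihilated by the $S-1$ rows of $\mathbf{F}_i$ other than row $j$, so those rows determine it up to a phase. The phase does not affect $\gamma^{[i,j]}$, and (F1) applied to row $j$ finishes the proof.
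\end{IEEEproof}

The scaling law now follows, in a quantitative form.

\begin{theorem}[User scaling law]\label{thm:main}
There is a finite constant $c_S$, depending only on $S$, such that for all $N\ge S$ and $\SNR\ge1$ the ODIA satisfies
\begin{equation}\label{eq:main}
\sum_{i=1}^K\sum_{j=1}^S\E\big|R^{[i,j]}-\log_2\SNR\big|\le KS\left[c_S+\log_2\left(1+\frac{\tau\,\SNR}{m}\right)\right].
\end{equation}
In particular, the ODIA achieves $KS$ DoF, both in mean and with high probability, if
\[
N=\omega\big(\SNR^{(K-1)S-L+1}\big).
\]
\end{theorem}

\begin{IEEEproof}
Fix a selected user and drop the superscripts. By (\ref{eq:rate}) and (\ref{eq:J}),
\[
\frac{\gamma/S}{1+\SNR\,\eta}\le\frac{2^{R}}{\SNR}\le1+\gamma ,
\]
and therefore
\[
|R-\log_2\SNR|\le|\log_2(\gamma/S)|+\log_2(1+\gamma)+\log_2(1+\SNR\,\eta).
\]
By Lemma~\ref{lem:gain}, the first two terms on the right have total mean
\[
c_S\triangleq\int_0^\infty\big(|\log_2(x/S)|+\log_2(1+x)\big)e^{-x}\,dx<\infty .
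\]
By Jensen's inequality and Lemma~\ref{lem:int}, the mean of the third term, averaged over the $S$ selected users of a cell, is at most $\log_2(1+\tau\,\SNR/m)$. This proves (\ref{eq:main}).

If $N=\omega(\SNR^\tau)$, then $\SNR/m\to0$, so the right-hand side of (\ref{eq:main}) stays bounded. Dividing by $\log_2\SNR$ gives $\E|R_\Sigma/\log_2\SNR-KS|\to0$, and Markov's inequality gives convergence in probability.
\end{IEEEproof}

The vectors $\mathbf{w}_n$ and the tournament are used only for comparison; the scheme analyzed is exactly that of~\cite{ODIA}. The proof also explains the exponent. Of the $(K-1)S$ interfering beams, $L-1$ are removed by the receive antennas, and each of the others is paid for by a factor of $\SNR$ in the number of users.

The following remark justifies calling $KS$ optimal for given $S$.

\begin{remark}[Optimality]
Consider any scheme that sends one stream to each of $S$ users per cell. Even without interference, each rate is at most $\log_2(1+\SNR\cdot LMZ)$, where $Z$ is the largest squared modulus among the $KNLM$ home-cell channel entries. A union bound gives $\Pr\{Z>\ln(N\,\SNR)\}\le KLM/\SNR$. Thus, with high probability,
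\[
R_\Sigma\le KS\log_2\big(1+\SNR\cdot LM\ln(N\,\SNR)\big).
\]
No such scheme exceeds $KS$ DoF when $\ln N=\SNR^{o(1)}$, which covers all polynomial growth. Some restriction is needed for this comparison, since exponentially many users can supply extra DoF to other schedulers~\cite{LCR}. Theorem~\ref{thm:main} itself places no upper limit on $N$.
\end{remark}

Two further consequences need no new argument.

\begin{remark}[Fewer users]
By (\ref{eq:main}), the DoF conclusion of Theorem~\ref{thm:main} holds as soon as $N\ge\SNR^{\tau-o(1)}$. More generally, if $N\ge\SNR^{\beta}$ for some $\beta>0$, then
\[
\liminf_{\SNR\to\infty}\frac{\E\{R_\Sigma\}}{\log_2\SNR}\ge KS\min\{1,\beta/\tau\}.
\]
\end{remark}

\begin{remark}[Interference decaying rate]
The sum-interference of~\cite{ODIA} is $S\cdot\SNR\sum_{i=1}^K\sum_{j=1}^S\eta^{[i,j]}$. By Lemma~\ref{lem:int}, it exceeds $\epsilon>0$ with probability at most $KS^2\tau\,\SNR/(m\epsilon)$, which recovers~\cite[Lemma 1]{ODIA}. Moreover, every selected user satisfies
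\[
\E\bigg\{\frac1{\eta^{[i,j]}}\bigg\}\ge\frac1{\E\{\eta^{[i,j]}\}}\ge\frac{m}{S\tau}\ge\frac{(N/S)^{1/\tau}}{2S\tau},
\]
which is the decaying rate of~\cite[Lemma 2]{ODIA} with an explicit constant.
\end{remark}

\section{Conclusion}\label{sec:conc}

We gave an elementary proof that the ODIA achieves $KS$ DoF when $N=\omega(\SNR^{(K-1)S-L+1})$. Nulling $L-1$ beams and holding one tournament round for each remaining beam bounds the mean scheduling metric of the selected users by $\tau/\lfloor(N/S)^{1/\tau}\rfloor$. This one inequality replaces both the Wishart eigenvalue expansion and the order-statistic tail estimate, and it holds for every $N\ge S$.

\end{document}
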